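\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm, top=3cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\no}[1]{\lVert #1\rVert_1}

\title{\textsc{A Short Proof of the Shape Theorem for\\
Brochette First-Passage Percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Brochette first-passage percolation, each axis-parallel line of $\Z^d$ gives a
single random passage time to all of its edges. Marivain proved that the limiting
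shape is the $L^1$ diamond, under an optimal moment condition. We give a short proof
of this theorem in every dimension $d\geq2$, using one explicit path and the first
Borel--Cantelli lemma. No ergodic theorem or variance estimate is needed. The same
path yields the point to point convergence theorem and its version for infinite
passage times.
\end{abstract}

\noindent\emph{Keywords:} First-passage percolation, shape theorem, time constant,
long-range dependence.\\
\emph{AMS classification:} 60K35, 60F15.

\section{Introduction}

\subsection{The independent model}

Hammersley and Welsh \cite{HW} proposed first-passage percolation as a description of
a fluid spreading in a random medium; the book \cite{ADH} gives an account of the
theory. Fix $d\geq2$ and give each nearest-neighbour edge $e$ of $\Z^d$ a random
passage time $\tau_e\geq0$ with distribution function $F$. For two vertices $x$ and
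$y$, set
\[
T(x,y)=\inf_{\Gamma}\sum_{e\in\Gamma}\tau_e ,
\]
where $\Gamma$ runs over the paths joining them. For $x,y\in\R^d$, set
$T(x,y)=T(x',y')$, where $x'$ is obtained from $x$ by rounding each coordinate down.
The region reached by time $t$ is
\[
B_t=\{x\in\R^d: T(0,x)\leq t\}.
\]

Suppose that the $\tau_e$ are independent. If the minimum of $2d$ of them is
integrable, Kingman's subadditive ergodic theorem \cite{Kin} shows that $T(0,nx)/n$
converges to a time constant. If this minimum has a finite moment of order $d$, and
$F(0)$ is below the bond percolation threshold, then $B_t/t$ converges to a
deterministic convex body. This is the shape theorem of Cox and Durrett \cite{CD}
(see \cite{Kes} for general $d$). There are extensions to stationary passage times
\cite{Boi} and to infinite ones \cite{GM,CT}. We use none of these results.

\subsection{The Brochette model}

The following model is due to Marivain \cite{Mar25}, who named it after the
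percolation model of \cite{DHKS}. By a \emph{line} we mean a set $x+\Z e_i$, where
$x\in\Z^d$ and $e_1,\dots,e_d$ is the canonical basis.

\begin{defi}
Attach to the lines $\delta$ independent random variables $\tau_\delta$ with
distribution function $F$. Brochette first-passage percolation is obtained by taking
$\tau_e=\tau_\delta$ for every edge $e$ of $\delta$.
\end{defi}

In the rest of the paper, $T$ and $B_t$ refer to this model. We write $\tau$ for a
variable with distribution function $F$. It takes values in $[0,+\infty]$, and we
always assume that $\P(\tau<+\infty)>0$. Let $a$ be the infimum of its support. Then
$F(M)>0$ for each $M>a$, and almost surely
\begin{equation}\label{eq:lower}
T(x,y)\geq a\no{x-y}\qquad\text{for all }x,y\in\Z^d .
\end{equation}
For a vertex $x$, let $Y(x)$ be the smallest passage time among the $d$ lines through
$x$. It has the law of
\[
Y=\min(\tau_1,\dots,\tau_d),
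\]
where the $\tau_i$ are independent copies of $\tau$.

\subsection{The results}

We give new proofs of Theorems 1.5, 1.9 and 1.12 of \cite{Mar25}. The first of them
identifies the time constant.

\begin{theo}[Point to point convergence]\label{th:pap}
If $\E[Y]<+\infty$, then for every $x\in\Z^d$,
\[
\lim_{n\to+\infty}\frac{T(0,nx)}{n}=a\no{x}\qquad\text{a.s.\ and in }L^1 .
\]
\end{theo}

The second is our main concern. Let $\Diamond=\{x\in\R^d:\no{x}\leq1\}$.

\begin{theo}[Shape theorem]\label{th:shape}
Assume that $\E[Y^d]<+\infty$. If $a>0$, then for every $\epsilon\in(0,1)$, almost
surely, for all large $t$,
\[
\frac{1-\epsilon}{a}\Diamond\subset\frac{B_t}{t}\subset
\Big(\frac1a+\frac dt\Big)\Diamond
\qquad\text{and}\qquad
\frac{B_t\cap\Z^d}{t}\subset\frac1a\Diamond .
\]
If $a=0$, then for every $r>0$, almost surely, $r\Diamond\subset B_t/t$ for all large
$t$.
\end{theo}

\begin{rem}
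In \cite{Mar25} the outer inclusion is written $B_t/t\subset\frac1a\Diamond$. It holds
in this form for lattice points, as stated above. For other points a rounding term is
needed: if $\tau\equiv1$ and $t$ is an integer, then $(t+\frac12)e_1\in B_t$.
\end{rem}

The two moment assumptions above force $\tau$ to be finite. To deal with infinite
passage times, let $\mathcal C_*=\{x\in\Z^d:Y(x)<+\infty\}$. Let $x^*$ be a point of
$\mathcal C_*$ at minimal $L^1$ distance from $x$, chosen by any measurable rule, and
put $T^*(x,y)=T(x^*,y^*)$.

\begin{theo}\label{th:inf}
Without any moment assumption, $T^*(0,x)/\no{x}\to a$ in probability as
$\no{x}\to+\infty$ in $\Z^d$. In particular, $T^*(0,nx)/n\to a\no{x}$ in probability
for each $x\in\Z^d$.
\end{theo}

The only earlier proof of Theorem \ref{th:shape} that we know is the original one;
the later article \cite{Mar26} applies the theorem to geodesics without reproving it.
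That proof follows the classical scheme in three stages. Radial limits come from the
subadditive ergodic theorem. A linear bound on $T(0,x)$, uniform in $x$, comes from
variance estimates along $d+1$ nearly independent staircase paths; this stage is
detailed for $d=2$ and outlined for $d\geq3$. Finally, the two are combined by the
ergodic argument of \cite{ADH}, with some care because shifts along the axes are not
ergodic.

We replace all three stages by one construction. Take the box with opposite corners
$0$ and $x$, and enlarge it by $k$ on every side. Leave $0$ along its fastest line,
travel on the surface of the enlarged box, and reach $x$ along its fastest line. The
lines used on the surface are new for each $k$, and they avoid $0$ and $x$. After a
geometric number of attempts they are therefore all fast, whatever the values of
$Y(0)$ and $Y(x)$.

The idea of searching for nearby fast lines is Marivain's. He uses it to identify the
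time constant along an axis, and to bound chemical distances
\cite[Section 2 and Lemmas 5.2 and 5.4]{Mar25}. What we add is a way to carry out the
search for an arbitrary pair of endpoints, at a cost that involves only their fastest
lines. This is what makes it sufficient for the shape theorem under the optimal
condition. In the independent model, a related control of upper deviations by the
smallest passage time at a vertex was obtained by Ahlberg \cite{Ahl}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:bound} contains the construction and the resulting tail bound.
\item Section \ref{sec:pap} deduces Theorem \ref{th:pap} from this bound.
\item Section \ref{sec:shape} deduces Theorem \ref{th:shape}, again from
Section \ref{sec:bound} alone. It also shows that the moment condition is necessary.
\item Section \ref{sec:inf} proves Theorem \ref{th:inf}.
\end{itemize}

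\section{A uniform bound on passage times}\label{sec:bound}

Fix $M>a$. Call a line \emph{fast} if its passage time is at most $M$, and put
$q=F(M)^{3d}>0$.

\begin{lem}\label{lem:path}
For every $x\in\Z^d$ there is a random integer $K\geq1$ such that, almost surely,
\begin{equation}\label{eq:path}
T(0,x)\leq M\no{x}+K\big(Y(0)+Y(x)+4dM\big)
\end{equation}
and
\begin{equation}\label{eq:geom}
\P\big(K>n\,\big|\,Y(0),Y(x)\big)\leq(1-q)^n\qquad\text{for all }n\geq1 .
\end{equation}
\end{lem}

\begin{proof}
By symmetry, suppose that $x_1,\dots,x_d\geq0$. Condition on the passage times of all
lines through $0$ or $x$, and choose directions $i$ and $j$ in which the minima $Y(0)$
and $Y(x)$ are attained. The passage times of the other lines are still i.i.d. Write
$\one=(1,\dots,1)$, and consider the nested boxes
\[
R_k=\prod_{m=1}^d[-k,\,x_m+k],\qquad k\geq0 .
\]
For $k\geq1$, let $\Gamma_k$ be the walk
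\[
0\;\longrightarrow\;-k\one\;\longrightarrow\;x+k\one\;\longrightarrow\;x ,
\]
in which each arrow consists of $d$ straight segments that bring the coordinates to
their new values one at a time (see Figure \ref{fig}). In the first arrow coordinate
$i$ moves first, and in the third arrow coordinate $j$ moves last. Apart from this,
the coordinates move in order of their indices. The walk stays in $R_k$ and has
$\no{x}+4dk$ steps. Its first segment takes time $kY(0)$ and its last takes time
$kY(x)$.

Let $L_k$ be the set of lines carrying the other $3d-2$ segments. Each of these
segments lies in a face of $R_k$. In the first arrow this is the face $z_i=-k$, and in
the third it is the face $z_j=x_j+k$. In the second arrow, each of the $d-1\geq1$
coordinates $z_m$ that are not moving equals $-k$ or $x_m+k$. Hence
\begin{center}
\emph{every line of $L_k$ meets $R_k$ and does not meet $R_{k-1}$.}
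\end{center}
So the sets $L_1,L_2,\dots$ are disjoint. Since $0,x\in R_0$, none of them contains a
line through $0$ or $x$. Under the conditioning, the events
$\{\text{all lines of }L_k\text{ are fast}\}$ are therefore independent, and each has
probability at least $q$. Let $K$ be the first $k$ for which this event occurs. Then
\eqref{eq:geom} holds, and following $\Gamma_K$ gives \eqref{eq:path}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!15] (0,0) rectangle (6,2);
\draw[dotted] (-1,-1) rectangle (7,3);
\draw[dotted] (-2,-2) rectangle (8,4);
\draw[very thick,dashed,red] (0,0)--(-2,0);
\draw[very thick,blue] (-2,0)--(-2,-2)--(8,-2)--(8,4)--(6,4);
\draw[very thick,dashed,red] (6,4)--(6,2);
\fill (0,0) circle (3pt) node[above right] {$0$};
\fill (6,2) circle (3pt) node[below left] {$x$};
\fill (-2,-2) circle (3pt) node[below left] {$-k\one$};
\fill (8,4) circle (3pt) node[above right] {$x+k\one$};
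\node at (3,1) {$R_0$};
\node at (3,2.5) {$R_1$};
\node at (3,3.5) {$R_2$};
\end{tikzpicture}
\caption{The walk $\Gamma_k$ for $d=2$, $k=2$, $i=1$ and $j=2$. The dashed segments
follow the fastest lines through $0$ and $x$. The solid segments follow the lines of
$L_k$.}
\label{fig}
\end{figure}

Let $G$ be independent of $Y$ and geometric on $\{1,2,\dots\}$ with parameter $q$, and
set
\[
W=2G\,(Y+2dM).
\]
If $T(0,x)>M\no{x}+t$, then by \eqref{eq:path} we have $2K(Y(z)+2dM)>t$ for $z=0$ or
for $z=x$. By \eqref{eq:geom}, $K$ is stochastically dominated by $G$ conditionally on
$Y(z)$, so each of these two events has probability at most $\P(W>t)$. Thus
\begin{equation}\label{eq:tail}
\P\big(T(0,x)>M\no{x}+t\big)\leq2\,\P(W>t)
\qquad\text{for all }x\in\Z^d\text{ and }t\geq0 .
\end{equation}
The law of $W$ does not depend on $x$. Since $G$ has moments of all orders and is
independent of $Y$, the variable $W$ has every finite moment that $Y$ has.

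\section{Point to point convergence}\label{sec:pap}

\begin{proof}[Proof of Theorem \ref{th:pap}]
Fix $M>a$ and $\eta>0$. Here $\E[W]<+\infty$, so \eqref{eq:tail} gives
\[
\sum_{n\geq1}\P\big(T(0,nx)>nM\no{x}+\eta n\big)
\leq2\sum_{n\geq1}\P(W>\eta n)<+\infty .
\]
By the Borel--Cantelli lemma, $\limsup_n T(0,nx)/n\leq M\no{x}+\eta$ almost surely.
Letting $M\downarrow a$ and $\eta\downarrow0$ along sequences, and using
\eqref{eq:lower}, we obtain almost sure convergence. Next, \eqref{eq:lower} and the
integral of \eqref{eq:tail} over $t$ give
\[
\E\,\Big|\frac{T(0,nx)}{n}-a\no{x}\Big|\leq(M-a)\no{x}+\frac{2\,\E[W]}{n}.
\]
Convergence in $L^1$ follows by letting $n\to+\infty$ and then $M\downarrow a$.
\end{proof}

\section{The shape theorem}\label{sec:shape}

\begin{proof}[Proof of Theorem \ref{th:shape}]
The outer inclusions follow from \eqref{eq:lower} and $\no{x-x'}\leq d$. Both inner
inclusions say that, for $r>0$ with $ar<1$, almost surely $r\Diamond\subset B_t/t$ for
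all large $t$.

Given such an $r$, choose $M>a$ and $\eta>0$ with $b:=M+\eta<1/r$. At most $(2s+1)^d$
vertices satisfy $\no{x}<s$, and $\E[W^d]<+\infty$. So \eqref{eq:tail} gives
\[
\sum_{x\in\Z^d}\P\big(T(0,x)>b\no{x}\big)
\leq2\sum_{x\in\Z^d}\P\big(\no{x}<W/\eta\big)
\leq2\,\E\big[(2W/\eta+1)^d\big]<+\infty .
\]
By the Borel--Cantelli lemma, almost surely $T(0,x)\leq b\no{x}$ for all but finitely
many vertices $x$. All passage times are finite, and rounding changes $\no{x}$ by at
most $d$. Hence there is an almost surely finite $C$ such that
\[
T(0,x)\leq b\no{x}+C\qquad\text{for all }x\in\R^d .
\]
As soon as $t\geq C/(1-br)$, every $x$ with $\no{x}\leq rt$ belongs to $B_t$.
\end{proof}

The moment condition cannot be weakened. This is Proposition 4.5 of \cite{Mar25}. As
there, we count the vertices whose lines are all slow by a second moment argument.
Working in cubes that have no line in common shortens the computation.

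\begin{prop}
If $\E[Y^d]=+\infty$, then for every $A>0$, almost surely, $T(0,x)>A\no{x}$ for
infinitely many $x\in\Z^d$.
\end{prop}

\begin{proof}
For $n\geq0$, put $N=2^n$, $p=\P(\tau>2dAN)$ and $\lambda_n=Np$. Let $Z_n$ be the
number of vertices $x\in[N,2N)^d$ with $Y(x)>2dAN$. Any such vertex satisfies
$T(0,x)\geq Y(x)>A\no{x}$. We have $\E[Z_n]=\lambda_n^d$. Two distinct vertices share
at most one line, so
\[
\E[Z_n^2]\leq N^dp^d+dN^{d+1}p^{2d-1}+N^{2d}p^{2d}
\leq\lambda_n^d+d\lambda_n^{2d-1}+\lambda_n^{2d}
\leq(d+1)\big(\lambda_n^d+\lambda_n^{2d}\big),
\]
where we used $d+1\leq2d-1$. The Cauchy--Schwarz inequality now gives
\[
\P(Z_n>0)\geq\frac{1}{d+1}\cdot\frac{\lambda_n^d}{1+\lambda_n^d}.
\]
The series $\sum_n\lambda_n^d=\sum_n2^{nd}\,\P(Y>2dA\,2^n)$ diverges because
$\E[Y^d]=+\infty$. Hence $\sum_n\P(Z_n>0)$ diverges too. No line meets two of the
cubes $[2^n,2^{n+1})^d$, so the $Z_n$ are independent. By the second Borel--Cantelli
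lemma, almost surely $Z_n>0$ for infinitely many $n$.
\end{proof}

\section{Infinite passage times}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Fix $M>a$. Lemma \ref{lem:path} does not require finite passage times. Repeating the
derivation of \eqref{eq:tail} on the event that $Y$ is finite at both endpoints, and
using translation invariance, we get
\begin{equation}\label{eq:tailinf}
\P\big(u,v\in\mathcal C_*,\ T(u,v)>M\no{u-v}+t\big)\leq2\,\P(t<W<+\infty)
\end{equation}
for all $u,v\in\Z^d$ and $t\geq0$.

Let $\rho=\P(\tau=+\infty)<1$, and let $r\geq1$ be an integer. For any vertex $z$, the
lines $z+ke_1+\Z e_2$ with $1\leq k\leq r$ are distinct, so
$\P(\no{z^*-z}>r)\leq\rho^r$. Apply this to $z=0$ and $z=x$, and sum
\eqref{eq:tailinf} over all $u,v$ with $\no{u}\leq r$ and $\no{v-x}\leq r$. Together
with \eqref{eq:lower}, this shows that
\[
a\big(\no{x}-2r\big)\leq T^*(0,x)\leq M\big(\no{x}+2r\big)+t
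\]
outside an event of probability at most $2\rho^r+2(2r+1)^{2d}\,\P(t<W<+\infty)$. Take
$t=\no{x}^{1/2}$. Since $\P(t<W<+\infty)\to0$ as $t\to+\infty$, we obtain, for every
$\eta>0$,
\[
\limsup_{\no{x}\to+\infty}
\P\Big(\frac{T^*(0,x)}{\no{x}}\notin[a-\eta,\,M+\eta]\Big)\leq2\rho^r .
\]
Letting $r\to+\infty$ shows that this upper limit is $0$. As $M>a$ and $\eta>0$ are
arbitrary, the theorem follows.
\end{proof}

\end{document}
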